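\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title{No interval exchange is persistently weakly mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boshernitzan proved in \cite{Bo} that the map induced on $[0,t)$ by an
ergodic interval exchange is weakly mixing for almost every $t$. He called
the exchange persistently weakly mixing if this holds for every $t$. He
conjectured that such exchanges exist, and that they can be found among the
pseudo-Anosov exchanges of four or more intervals.

We disprove both conjectures. For any aperiodic interval exchange, each root
of unity is an eigenvalue of infinitely many of the induced maps.

We then compute the eigenvalues of every one of these maps for a
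pseudo-Anosov exchange of $d$ intervals with irreducible characteristic
polynomial. Under a Galois condition, weak mixing fails exactly when $t$
lies on the orbit of a discontinuity and its integer coordinates have a
common factor. Along each such orbit, the proportion of weakly mixing maps
is $1/\zeta(d)$.

The corresponding computation for reducible polynomials is not attempted here.
\end{abstract}

\maketitle

An interval exchange $f$ cuts $[0,1)$ into half-open intervals
$I_1,\dots,I_d$, listed from left to right, and translates them so that
$f(I_a)$ is in position $\pi(a)$, where $\pi$ is a permutation. Let $\ell_a$
be the length of $I_a$ and $\beta_a$ its left endpoint, and let $\cO$ be the
union of the two-sided orbits of the $\beta_a$. \emph{Keane's condition} is
that $f^n(\beta_a)\ne\beta_b$ whenever $n\ge1$ and $b\ge2$.

Define
$$
\Omega_{ab}=\mathbf 1_{\pi(b)<\pi(a)}-\mathbf 1_{b<a}.
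$$
This matrix is antisymmetric, and $f$ translates $I_a$ by $w_a$, where
$w=\Omega\ell$. For $x\in I_a$, we write $\omega(x)\in\Z^d$ for the $a$th row
of $\Omega$.

For $0<t<1$, let $f_t$ be the first return map of $f$ to $[0,t)$, with
normalized Lebesgue measure. We write $e(\alpha)=e^{2\pi i\alpha}$.

\begin{thm}\label{thm:none}
Let $f$ be an interval exchange without periodic points, and let $q\ge2$.
The set of $t$ for which $e(1/q)$ is an eigenvalue of $f_t$ is dense in some
interval $(0,\epsilon)$. If $f$ satisfies Keane's condition, this set is
dense in $(0,1)$.
\end{thm}

An exchange with a periodic point has an interval of them, and then $f_t$ is
not even ergodic for $t$ near 1. So in all cases some $f_t$ fails to be
weakly mixing, contrary to the conjectures in \cite[Sections 2 and 8]{Bo}.
For rotations, such exceptional values of $t$ go back to Veech \cite{V69}.

The candidates proposed in \cite{Bo} are the pseudo-Anosov, or self-similar,
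exchanges. We call a minimal exchange \emph{self-similar} if there is a
$\lambda>1$ such that $f_{1/\lambda}(x)=\lambda^{-1}f(\lambda x)$, and all
points of $\lambda^{-1}I_a$ have the same itinerary $W_a$ before they return
to $[0,\lambda^{-1})$. Here $W_a$ is a word in the letters $1,\dots,d$. Let
$M_{ab}$ be the number of occurrences of $b$ in $W_a$. Adding up lengths, and
then translations, gives
\begin{equation}\label{eq:eigen}
\ell^TM=\lambda\ell^T,\qquad Mw=\lambda^{-1}w.
\end{equation}

Suppose that the characteristic polynomial of $M$ is irreducible over $\Q$.
The rational vectors orthogonal to $\ell$ form a proper $M$-invariant
subspace, which must be zero. Thus $\ell_1,\dots,\ell_d$ is a basis of the
field $K=\Q(\lambda)$. Set $\Lambda=\Z\ell_1+\dots+\Z\ell_d$ and
$$
K_0=\{\xi\in K\colon \sigma(\xi)=\xi\text{ for every embedding
$\sigma$ of $K$ with }|\sigma(\lambda)|\ge1\}.
$$
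We will see that $\cO\subset\Lambda$.

\begin{thm}\label{thm:self}
Let $f$ be a self-similar exchange of $d$ intervals whose matrix has
irreducible characteristic polynomial, and let $0<t<1$.
\begin{enumerate}
\item\label{part:off}
If $t\notin\cO$, then $f_t$ is weakly mixing.
\item\label{part:on}
If $t\in\cO$, the eigenvalues of $f_t$ are exactly the numbers $e(\alpha)$
with $\alpha\in K_0$ and $\alpha t\in\Lambda$.
\item\label{part:density}
If $t\in\cO$ and $K_0=\Q$, the set of $n\ge1$ for which $f_{f^n(t)}$ is
weakly mixing has natural density $1/\zeta(d)$.
\end{enumerate}
\end{thm}

When $K_0=\Q$ and $t=z\cdot\ell\in\cO$, part \eqref{part:on} says that the
eigenvalues form the cyclic group of order $\gcd(z_1,\dots,z_d)$. When
$K_0\ne\Q$, it says that every $t\in\cO$ is exceptional.

Part \eqref{part:off} can also be deduced from Boshernitzan's Diophantine
criterion, and he announced in \cite{Bo} that the exceptional set is at most
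countable for these exchanges. The treatment of part \eqref{part:on} is in
the spirit of the work of Host \cite{Ho} and of Ferenczi, Mauduit and
Nogueira \cite{FMN} on eigenvalues of substitutions.

For an example, take $\pi=(4321)$ and the loop of Rauzy induction whose
successive winners are $4,4,3,4,1,1,2,1$ (compare \cite{SU}). It gives
$$
W_1=1424,\quad W_2=142424,\quad W_3=14334,\quad W_4=1434,
$$
and $\ell$ is the positive left eigenvector of $M$. The characteristic
polynomial is $x^4-7x^3+13x^2-7x+1$. It is irreducible modulo 2, so its
Galois group contains a 4-cycle and $K$ has at most one quadratic subfield.
The two roots $\lambda,\mu>1$ satisfy
$$
\lambda+\lambda^{-1}=\tfrac12(7+\sqrt5),\qquad
\mu+\mu^{-1}=\tfrac12(7-\sqrt5).
$$
The quadratic subfield is therefore $\Q(\sqrt5)$, and $\sqrt5\notin K_0$.
Hence $K_0=\Q$, and the density in part \eqref{part:density} is $90/\pi^4$.

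Both theorems are proved by studying a functional equation. Write
$\chi_t=\mathbf 1_{[0,t)}$, and for $z\in\R^d$ write
$h_z=\sum_a z_a\mathbf 1_{I_a}$. A function is a \emph{coboundary} if it
equals $(G\circ f)/G$ almost everywhere for a measurable $G$ with $|G|=1$.

If $e(\alpha\chi_t)$ is a coboundary, then the restriction of $G$ to $[0,t)$
is an eigenfunction of $f_t$ with eigenvalue $e(\alpha)$. The converse holds
for ergodic $f$: given an eigenfunction of modulus 1, let $G(x)$ be its
value at the first of the points $x,f(x),\dots$ that lies in $[0,t)$.

The following general lemma restricts the possible values of $\alpha$.
Its case $\delta_k=n'_k=0$ is the argument behind Veech's criterion
\cite{V84}. The case $m_k=\pm1$, in which the visit counts of two nearby
orbits differ by one, is the way eigenvalues are excluded in \cite{Bo} and,
for the BCZ map, in \cite{CQ}. We write $S_n\varphi=\sum_{0\le i<n}\varphi\circ f^i$.

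\begin{lem}\label{lem:abstract}
Let $\varphi$ be integer-valued, and let $e(\alpha\varphi)$ be a coboundary.
Suppose we are given $\tau>0$, sets $E_k\subset[0,1)$, integers
$n_k,n'_k\ge0$ and $m_k$, and real numbers $\delta_k,\delta'_k$ such that
\begin{enumerate}
\item each $E_k$ has measure at least $\tau$;
\item $\delta_k\to0$ and $\delta'_k\to0$;
\item for $x\in E_k$, we have $x+\delta_k\in[0,1)$ and
$f^{n_k}(x+\delta_k)=f^{n'_k}(x)+\delta'_k$;
\item for $x\in E_k$, we have
$S_{n_k}\varphi(x+\delta_k)-S_{n'_k}\varphi(x)=m_k$.
\end{enumerate}
Then $e(\alpha m_k)\to1$.
\end{lem}

\begin{proof}
Let $G\circ f=e(\alpha\varphi)G$, and extend $G$ periodically to $\R$. For
almost every $x\in E_k$,
$$
\frac{G(f^{n'_k}(x)+\delta'_k)}{G(f^{n'_k}(x))}
=e(\alpha m_k)\frac{G(x+\delta_k)}{G(x)}.
$$
So $|e(\alpha m_k)-1|$ is at most the sum of the distances of the two
quotients from 1. Since $f$ preserves measure, integration over $E_k$ yields
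$$
\tau|e(\alpha m_k)-1|\le
\|G(\cdot+\delta'_k)-G\|_1+\|G(\cdot+\delta_k)-G\|_1.
$$
The right side tends to 0 by continuity of translation in $L^1$.
\end{proof}

Eigenvalues are produced by the next lemma. We say that $z\in\Z^d$
\emph{represents} $t$ if
\begin{equation}\label{eq:rep}
\chi_t=h_z+g\circ f-g
\end{equation}
for some integer-valued step function $g$. Integrating shows that then
$t=z\cdot\ell$.

\begin{lem}\label{lem:rep}
Let $f$ be any interval exchange. A vector $z$ represents $t$ if and only if
$z+\omega(t)$ represents $f(t)$. Every point of $\cO$ is represented.
\end{lem}

\begin{proof}
Let $t\in I_a$ and $x\in I_b$. If $b=a$, then $f(x)<f(t)$ exactly when $x<t$.
If $b\ne a$, then $f(x)<f(t)$ exactly when $\pi(b)<\pi(a)$, while $x<t$
exactly when $b<a$. In both cases $\chi_{f(t)}(f(x))-\chi_t(x)=\Omega_{ab}$.
That is,
$$
\chi_{f(t)}=\chi_t+h_{\omega(t)}-(\chi_{f(t)}\circ f-\chi_{f(t)}),
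$$
which gives the first assertion. The second follows because
$\chi_{\beta_a}=\sum_{b<a}\mathbf 1_{I_b}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:none}]
Consider the map
$$
F(x,v)=(f(x),v+\omega(x))\quad\text{on }[0,1)\times(\Z/q\Z)^d.
$$
Laying the $q^d$ sheets end to end makes $F$ an interval exchange without
periodic points. By Mayer's theorem (see \cite[Section 14.5]{KH}), the domain
of such a map is a disjoint union of finitely many invariant sets, each a
finite union of half-open intervals in which every forward orbit is dense.
Let $C$ be the one containing $(0,0)$. It contains $[0,\epsilon)\times\{0\}$
for some $\epsilon>0$.

The zero vector represents $0$. By Lemma \ref{lem:rep}, $f^n(0)$ is
represented by a vector whose reduction modulo $q$ is the second coordinate
of $F^n(0,0)$. Hence a dense set of $t\in(0,\epsilon)$ is represented by
vectors $z\in q\Z^d$. For each of these, $e(h_z/q)=1$, and \eqref{eq:rep}
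becomes
$$
e(\chi_t/q)=\frac{e(g\circ f/q)}{e(g/q)}.
$$
So $e(1/q)$ is an eigenvalue of $f_t$.

Now assume Keane's condition. It suffices to show that the fiber
$C_x=\{v\colon(x,v)\in C\}$ does not depend on $x$, since we may then take
$\epsilon=1$. We have $C_{f(x)}=C_x+\omega(x)$. Let $Z$ be the finite set of
points of $(0,1)$ at which $x\mapsto C_x$ is not locally constant.

If $x\in Z$ is not one of the $\beta_a$, then $f(x)\in Z$. If $x\in Z$ is not
one of the $f(\beta_a)$, then $f^{-1}(x)\in Z$. As $Z$ is finite and $f$ has
no periodic points, any $x\in Z$ satisfies $f^i(x)=\beta_b$ and
$x=f^j(\beta_a)$ for some $i\ge0$, $j\ge1$, $a\ge1$ and $b\ge2$. This
violates Keane's condition, so $Z$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:self}]
We begin with some consequences of the hypotheses. By \eqref{eq:eigen},
$\lambda^{-1}$ is an algebraic integer, so $\det M=\pm1$. Since its
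characteristic polynomial is irreducible, $M$ is irreducible as a
non-negative matrix. As $M_{11}\ge1$, it is primitive, with Perron
eigenvalue $\lambda$.

Let $W_a^k$ be the image of $a$ under the $k$th iterate of the substitution
$a\mapsto W_a$. Its length $H_a^k$ lies between two positive constant
multiples of $\lambda^k$. By induction, points of $\lambda^{-k}I_a$ follow
the itinerary $W^k_a$ and then return to $[0,\lambda^{-k})$, translated by
$\lambda^{-k}w_a$.

The words $W^k_1$ are initial segments of the itinerary of 0, whose orbit is
dense. So every finite piece of every itinerary occurs in some $W_1^k$, and
all two-sided itineraries belong to the subshift $X$ of the substitution.
The subshift of a primitive substitution is uniquely ergodic
\cite[Chapter 5]{Qu}. Distinct points have distinct itineraries, by
minimality, so $f$ and all the $f_t$ are ergodic.

Let $P_n=\{f^j(\beta_a)\colon 1\le a\le d,\ |j|\le n\}$. The proof rests on
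four claims. In the last two, $t\in\cO$ is fixed, and $z_n$ is the unique
integer vector with $f^n(t)=z_n\cdot\ell$.

\begin{claim}\label{claim:gap}
There is a $c>0$ such that for all $n\ge1$, distinct points of $P_n\cup\{1\}$
are at least $c/n$ apart, and $|f^n(x)-x|\ge c/n$ for all $x$.
\end{claim}

\begin{claim}\label{claim:veech}
If $z\in\Z^d$ and $e(\alpha h_z)$ is a coboundary, then the distance from
$\alpha M^kz$ to $\Z^d$ tends to 0.
\end{claim}

\begin{claim}\label{claim:equi}
For each $q$, the sequence $(z_n)$ is equidistributed in $(\Z/q\Z)^d$.
\end{claim}

\begin{claim}\label{claim:tail}
The upper density of the set of $n\ge1$ such that $z_n\in p\Z^d$ for some
prime $p>R$ tends to 0 as $R\to\infty$.
\end{claim}

We first deduce the theorem from these.

For part \eqref{part:off}, let $t\notin\cO$, and let $p_n$ be a point of
$P_n\cup\{1\}$ nearest to $t$. If $n|t-p_n|$ tended to 0, then
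$|p_n-p_{n+1}|=o(1/n)$, and Claim \ref{claim:gap} would make $p_n$ eventually
constant, and so equal to $t$. Hence there is a positive $\tau\le c/4$ such
that $|t-p_n|\ge\tau/n$ for infinitely many $n$.

Fix such an $n$, and put $\delta=\tau/n$ and $B=[t-\delta,t+\delta)$. The
interior of $B$ misses $P_n$, so $f^j$ is a translation on $B$ for
$|j|\le n$. The centers of the intervals $f^j(B)$ are at least
$c/(2n)\ge2\delta$ apart, so these intervals are disjoint. In particular,
$\chi_t$ is constant on each of them other than $B$. The set
$$
E=\bigcup_{0\le j<n}f^{-j}\bigl([t-\delta,t)\bigr)
$$
has measure $\tau$. For $x\in E$ and $0\le i\le n$, we have
$f^i(x+\delta)=f^i(x)+\delta$, and both points lie in the same translate
of $B$. There is exactly one $i<n$ for which this translate is $B$, and then
only $f^i(x)$ belongs to $[0,t)$. Therefore
$$
S_n\chi_t(x+\delta)-S_n\chi_t(x)=-1.
$$
By Lemma \ref{lem:abstract}, $e(\alpha\chi_t)$ can be a coboundary only if
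$e(\alpha)=1$. So $f_t$ is weakly mixing.

For part \eqref{part:on}, let $z$ represent $t$. By \eqref{eq:rep},
$e(\alpha)$ is an eigenvalue of $f_t$ if and only if $e(\alpha h_z)$ is a
coboundary. Suppose that it is. By Claim \ref{claim:veech},
$\alpha M^kz=u_k+s_k$ with $u_k\in\Z^d$ and $s_k\to0$. The integer vector
$u_{k+1}-Mu_k=Ms_k-s_{k+1}$ vanishes for large $k$. Since $\det M=\pm1$, there
is a $u\in\Z^d$ with
$$
M^k(\alpha z-u)\to0.
$$
For each embedding $\sigma$ of $K$, the vector $\sigma(\ell)$ is a left
eigenvector of $M$ with eigenvalue $\sigma(\lambda)$. When
$|\sigma(\lambda)|\ge1$, it follows that $\sigma(\ell)\cdot(\alpha z-u)=0$,
that is, $\alpha=\sigma(u\cdot\ell/t)$. The identity is one of these
embeddings. Hence $\alpha\in K_0$ and $\alpha t=u\cdot\ell\in\Lambda$.

Conversely, let $\alpha\in K_0$ and $\alpha t=u\cdot\ell$ with $u\in\Z^d$.
Then $s=\alpha z-u$ satisfies $\sigma(\ell)\cdot s=0$ whenever
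$|\sigma(\lambda)|\ge1$. As the $\sigma(\ell)$ form a basis of left
eigenvectors, $M^ks\to0$ exponentially. A subword of any $W^n_1$ is a
concatenation of words $W^k_a$, with at most $2\max_b H^1_b$ of them for each
$k\ge0$, and the sum of $h_s$ along $W_a^k$ is $(M^ks)_a$. So the sums
$S_nh_s$ are uniformly bounded. The function $\psi=-\limsup_n S_nh_s$ then
satisfies $h_s=\psi\circ f-\psi$, and $e(\alpha h_z)=e(h_s)$ is a coboundary.

For part \eqref{part:density}, we discard the one possible $n$ with
$f^n(t)=0$. By part \eqref{part:on}, $f_{f^n(t)}$ is weakly mixing exactly
when no prime divides all the entries of $z_n$. By Claim \ref{claim:equi},
the set of $n$ for which no prime $p\le R$ does so has density
$\prod_{p\le R}(1-p^{-d})$. Letting $R\to\infty$ and using Claim
\ref{claim:tail} gives the density $1/\zeta(d)$.

We are left with the four claims.

\begin{proof}[Proof of Claim \ref{claim:gap}]
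Consider a non-empty cylinder of radius $n$, that is, the set of $x$ with
$f^j(x)\in I_{a_j}$ for $|j|\le n$. On it, each of these $f^j$ is a
translation by an amount $s_j$ determined by the word $(a_j)$, and the
cylinder is the intersection of the intervals $I_{a_j}-s_j$. A point of the
cylinder is its left endpoint exactly when it belongs to $P_n$. So the
cylinders are the intervals between consecutive points of $P_n\cup\{1\}$.

Fix $r$ such that every two-letter word occurring in an itinerary occurs in
$W^r_1$. Let $k$ be least with $\min_aH_a^k\ge2n+1$, so that
$\lambda^k=O(n)$. The word $(a_j)$ lies in some $W_a^kW_b^k$, where $ab$
occurs in an itinerary of the return map to $[0,\lambda^{-k})$, and hence in
an itinerary of $f$. It therefore occurs in $W_1^{k+r}$. Consequently the
cylinder contains a translate of $\lambda^{-k-r}I_1$, and has length at least
$c'/n$ for a constant $c'>0$.

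Given $x$, let $p$ be the left endpoint of its cylinder of radius $n$. Then
$f^n(x)-x=f^n(p)-p$ is a difference of two distinct points of $P_{2n}$. Both
assertions hold with $c=c'/2$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:veech}]
Choose $r$ with $\lambda^{-r}\le\ell_1$, and let $k\ge r$. The interval
$J=[0,\lambda^{-k})$ is contained in $\lambda^{-(k-r)}I_1$. So for
$0\le i<H_1^{k-r}$, the map $f^i$ is a translation on $J$. The images are
disjoint, and each lies in a single $I_b$. Fix $a$, write $H=H_a^k$, and set
$$
E_k=\bigcup_{0\le i<H_1^{k-r}}f^i(\lambda^{-k}I_a).
$$
The measure of $E_k$ is $H_1^{k-r}\lambda^{-k}\ell_a$, which is bounded away
from 0.

Let $x=f^i(y)\in E_k$ with $y\in\lambda^{-k}I_a$. The point
$y'=f^H(y)=y+\lambda^{-k}w_a$ also lies in $J$, so
$$
f^H(x)=f^i(y')=x+\lambda^{-k}w_a.
$$
Since $y$ and $y'$ have the same itinerary for $i$ steps,
$$
S_Hh_z(x)=S_Hh_z(y)+S_ih_z(y')-S_ih_z(y)=(M^kz)_a.
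$$
Lemma \ref{lem:abstract}, with $\delta_k=n'_k=0$, gives
$e(\alpha(M^kz)_a)\to1$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:equi}]
We first check that $\det\Omega=\pm1$. Given a vector $v$ over any field,
put $U_i=\sum_{b\le i}v_b$ and $U'_i=\sum_{\pi(b)\le i}v_b$ for $0\le i\le d$.
Then
$$
(\Omega v)_a=U'_{\pi(a)-1}-U_{a-1}=U'_{\pi(a)}-U_a.
$$
This identifies the kernel of $\Omega$ with the solution space of
$$
U_0=U'_0=0,\quad U_{a-1}=U'_{\pi(a)-1},\quad U_a=U'_{\pi(a)}
\qquad(1\le a\le d).
$$
These equations only equate unknowns with each other or with 0, so the
dimension of the kernel does not depend on the field.

Over $\Q$, a vector in the kernel is orthogonal to $w=\Omega\ell$, by
antisymmetry. The rational vectors orthogonal to $w$ form a proper
$M^T$-invariant subspace, by \eqref{eq:eigen}, and this subspace must be zero.
Hence $\Omega$ is invertible modulo every prime, so $\det\Omega=\pm1$.

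By Lemma \ref{lem:rep}, $z_{n+1}=z_n+\omega(f^n(t))$. We regard $\omega$ as a
continuous function on $X$, and form the skew product by $\omega$ on
$X\times(\Z/q\Z)^d$. If this is not ergodic for the product measure, then
expanding an invariant function in characters gives a
$u\in\Z^d\setminus q\Z^d$ such that
$$
e(u\cdot\omega/q)=e(h_{\Omega u}/q)
$$
is a coboundary. Claim \ref{claim:veech} then shows that
$M^k\Omega u\in q\Z^d$ for large $k$. This is impossible, as $M$ and $\Omega$
are invertible over $\Z$.

By a theorem of Furstenberg (see \cite[Theorem 4.21]{EW}), a continuous
compact group extension of a uniquely ergodic homeomorphism is uniquely
ergodic as soon as it is ergodic for the product measure. So every orbit of
the skew product is equidistributed. Applying this to the itinerary of $t$,
paired with $z_0$, proves the claim.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:tail}]
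Let $\|\cdot\|$ be the maximum norm. For $z\in\Z^d\setminus\{0\}$, the field
norm of $z\cdot\ell$ is a non-zero rational with bounded denominator, and
each conjugate of $z\cdot\ell$ is $O(\|z\|)$. Hence
$|z\cdot\ell|\ge c_1\|z\|^{1-d}$ for some $c_1>0$. Applying this to $z/p$, we
obtain a $c_2>0$ such that, with $\gamma=d/(d-1)$,
\begin{equation}\label{eq:liouville}
\|z\|\ge c_2p^\gamma\quad\text{whenever $z\in p\Z^d$ and $0<|z\cdot\ell|<1$.}
\end{equation}

For $n\ne m$, the vector $z=z_n-z_m$ has $\|z\|\le|n-m|$ and
$0<|z\cdot\ell|<1$. By \eqref{eq:liouville}, the number of $n\in[1,N]$ with
$z_n\in p\Z^d$ is therefore at most $1+N/(c_2p^\gamma)$.

Also $\|z_n\|\le\|z_0\|+N$ for $1\le n\le N$. Apart from the one possible $n$
with $z_n=0$, \eqref{eq:liouville} shows that only primes $p=O(N^{1/\gamma})$
can contribute. The number of $n\in[1,N]$ counted in the claim is thus at most
$$
O(N^{1/\gamma})+\frac N{c_2}\sum_{p>R}p^{-\gamma}.
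$$
Since $\gamma>1$, the first term is $o(N)$, and the sum tends to 0 as
$R\to\infty$.
\end{proof}
\end{proof}

\end{document}
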